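\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\LL}{{\cal L}}
\newcommand{\PP}{{\cal P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\Wr}{{\rm Wr}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\hgt}{{\rm ht}\,}
\begin{document}
\hfill Claude. Autonomous unpublished manuscript\\
\noindent
{\Large {\bf Polynomial tau-functions and the Mukhin--Varchenko conjecture on populations of critical points}}
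\vskip 9 mm

\section{Introduction}
The Bethe ansatz equations of the Gaudin model of a Kac--Moody algebra $\g(A)$ are the critical point equations of a master function. A solution can be written as a tuple of polynomials, and a new solution can be obtained from it by solving a first order Wronskian equation. This was observed in \cite{SV} for $sl_2$ and in \cite{MV1} in general. The family of tuples produced by repeating this step is called a population. Mukhin and Varchenko conjectured in \cite{MV1} that, for every symmetrizable $A$,
\begin{itemize}
\item[(i)] the tuples of fixed degrees in a population form a variety isomorphic to a Bruhat cell in the flag variety of the Langlands dual algebra $\g(A^t)$;
\item[(ii)] the whole population is isomorphic to this flag variety.
\end{itemize}

The conjecture was proved for the types $A$, $B$, $C$ in \cite{MV1} and for all finite types in \cite{MV2}, \cite{F}. For an arbitrary Kac--Moody algebra, Frenkel \cite{F} also obtained a correspondence between the solutions of the Bethe equations with a given oper and the points of an open subset of the flag variety. For zero weights, the populations of types $A_{n-1}^{(1)}$ and $A_2^{(2)}$ were studied cell by cell in \cite{VW} and \cite{VWW}. Statement (ii) is sometimes quoted for all Kac--Moody algebras, e.g.\ in the introduction of \cite{VWW}. To our knowledge it has not been decided, outside the finite type, whether the correspondence is an isomorphism of varieties. In the present paper we decide this for every population.

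We start from the description, by Kac and van de Leur \cite{KL}, of the polynomial tau-functions of the KP and modified KP hierarchies. There the tau-functions are built by Wronskian steps, and the free constants of these steps are coordinates on an entire Schubert cell. In Section \ref{S3} we attach polynomial tau-functions to an arbitrary population. They define a map $\tau$ from the flag variety onto the population. In Section \ref{S4} we show that the constants of the Wronskian steps are again coordinates on the cells. This proves (i) in general, and shows that $\tau$ is a bijection which normalizes the closure of each cell (Theorem \ref{Tcells}). On the level of points this result is close to \cite{F}.

Our main result concerns (ii), which turns out to be false in general. In Section \ref{S5} we compute the differential of $\tau$ and prove that, if $A$ is of indefinite type, then {\it no} population is isomorphic to the flag variety (Theorem \ref{Tind}). In Section \ref{S6} we treat the affine types. Here (ii) holds if and only if the tuple of smallest degree has no symmetry coming from the principal Heisenberg subalgebra (Theorem \ref{Taff}). Both cases occur. For instance, in the simply laced affine types (ii) holds as soon as one of the weights has level $1$, while in every affine type it fails for zero weights.

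Finally, in Section \ref{S7} we make the criterion explicit for $A_{n-1}^{(1)}$, and give a counterexample to (ii), made of Adler--Moser polynomials, which can be checked by hand.

\section{Populations and flag varieties}
\label{S2}
Let $A=(a_{ij})_{i,j=1}^r$ be an indecomposable symmetrizable generalized Cartan matrix. Let $\alpha_i$ and $\alpha_i^\vee$ be the simple roots and coroots of $\g(A)$, with $\langle\alpha_j,\alpha_i^\vee\rangle=a_{ij}$, let $W$ be the Weyl group and $\rho$ the Weyl vector. Fix distinct points $z_1,\ldots,z_N\in\C$, where $N\ge 0$, and dominant integral weights $\Lambda_1,\ldots,\Lambda_N$.

By a {\it tuple} we mean $y=(y_1,\ldots,y_r)$, where each $y_i\in\C[x]$ is non-zero and is considered up to a constant factor. Put
\[
T_i=\prod_{s=1}^N(x-z_s)^{\langle\Lambda_s,\alpha_i^\vee\rangle},\qquad
R_i(y)=T_i\prod_{j\ne i}y_j^{-a_{ij}},\qquad \Wr(f,g)=fg'-f'g .
\]
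A tuple is {\it generic} if each $y_i$ has simple roots and is coprime to $R_i(y)$. It is {\it fertile} if for each $i$ there is a polynomial $\tilde y_i$ such that
\begin{equation}
\label{fertile}
\Wr(y_i,\tilde y_i)=R_i(y).
\end{equation}
The generic fertile tuples are exactly those whose roots form a critical point of a master function \cite{MV1}. The {\it $i$-pencil} of a fertile tuple is the projective line of tuples obtained by replacing $y_i$ by a non-zero linear combination of $y_i$ and $\tilde y_i$.

\begin{definition}
Let $y^0$ be a generic fertile tuple. Its population $\PP$ is the smallest set of tuples which contains $y^0$ and contains all pencils of each of its fertile members.
\end{definition}

We shall see that the tuples of $\PP$ with $\sum_i\deg y_i\le d$ form a closed subset of a product of projective spaces. These subsets, with their reduced structure, make $\PP$ an ind-variety. As usual, a morphism of ind-varieties is a map which restricts to a morphism from each member of the filtration into some member of the filtration. In the finite type $\PP$ is an ordinary projective variety.

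Let $\g=\n_-\oplus\mathfrak{h}\oplus\n_+$ be the derived algebra of $\g(A^t)$, and let $\mathfrak{b}=\mathfrak{h}\oplus\n_+$. The Chevalley generators of $\g$ satisfy $[h_j,e_i]=a_{ij}e_i$. We denote its simple roots by $\beta_i$, and for $\gamma=\sum_i\gamma_i\beta_i$ we put $\hgt\gamma=\sum_i\gamma_i$. The principal gradation of $\g$ is the gradation by $\hgt$. Let $L_i$ be the irreducible module with highest weight $\omega_i$, where $\omega_i(h_j)=\delta_{ij}$. Let $v_i$ be its highest weight vector, and let $v_i^*$ be the linear function ``coefficient of $v_i$''.

The Kac--Moody group $G$ is generated by the subgroups $G_i=\langle\exp te_i,\exp tf_i\rangle$. Its {\it flag variety} is the orbit
\[
X=G\cdot o\subset\mathbb{P}(L_1)\times\cdots\times\mathbb{P}(L_r),\qquad o=([v_1],\ldots,[v_r]).
\]
The {\it $i$-line} through $g\cdot o$ is $gG_i\cdot o$. Its points are obtained from $g\cdot o$ by replacing $gv_i$ by a non-zero linear combination of $gv_i$ and $gf_iv_i$. Let $\dot s_i=\exp(f_i)\exp(-e_i)\exp(f_i)$, so that $\dot s_iv_i=f_iv_i$. We use the following facts (\cite{Ku}, Chapters 6--8).

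The set $X$ is the disjoint union of the Bruhat cells $C_w$, $w\in W$. If $w=s_{i_1}\cdots s_{i_\ell}$ is a reduced expression and
\begin{equation}
\label{gk}
g_k=\exp(c_1e_{i_1})\dot s_{i_1}\cdots\exp(c_ke_{i_k})\dot s_{i_k},
\end{equation}
then $(c_1,\ldots,c_\ell)\mapsto g_\ell\cdot o$ is an isomorphism $\C^\ell\to C_w$. The closure $X_w=\bigcup_{w'\le w}C_{w'}$ is a normal projective variety. Any finite number of the $X_w$ lie in a single one. They make $X$ an ind-variety, on which $G$ acts by automorphisms.

\section{The tau-functions of a population}
\label{S3}
Let $y$ be a tuple. Choose a point $x_0$ at which no $T_i$ and no $y_i$ vanishes, and put
\begin{equation}
\label{phi}
\varphi_i=\frac{R_i(y)}{y_i^2},\qquad E(x)=\sum_{i=1}^r\varphi_i(x)e_i .
\end{equation}
Let $u(x)$ be the solution of $u'=Eu$, $u(x_0)=1$, that is,
\begin{equation}
\label{u}
u(x)=\sum_{k\ge0}\ \sum_{i_1,\ldots,i_k}\left(\int_{x_0}^x\varphi_{i_1}(x_1)\,dx_1\cdots\int_{x_0}^{x_{k-1}}\varphi_{i_k}(x_k)\,dx_k\right)e_{i_1}\cdots e_{i_k}.
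\end{equation}
On each vector of a highest weight module this sum is finite. On tensor products $u$ acts diagonally. We define the {\it tau-functions} by
\begin{equation}
\label{tau}
\tau_i(v)=y_i(x)\,\langle v_i^*,u(x)v\rangle,\qquad v\in L_i .
\end{equation}
For the moment they are germs at $x_0$. They are linear in $v$, and $\tau_i(v_i)=y_i$.

The next lemma is a form of the identity for generalized minors of Fomin and Zelevinsky \cite{FZ}.

\begin{lemma}
\label{LW}
(a) For all $g\in G$ one has
\begin{equation}
\label{W}
\Wr\bigl(\tau_i(gv_i),\tau_i(gf_iv_i)\bigr)=T_i\prod_{j\ne i}\tau_j(gv_j)^{-a_{ij}} .
\end{equation}
(b) If $Z\in\g$ and $\tau_j(Zgv_j)=0$ for all $j$, then $\Wr\bigl(\tau_i(gv_i),\tau_i(Zgf_iv_i)\bigr)=0$.
\end{lemma}
{\bf Proof.} The vectors
\[
\eta=v_i\otimes f_iv_i-f_iv_i\otimes v_i\quad\text{and}\quad\eta'=\bigotimes_{j\ne i}v_j^{\otimes(-a_{ij})}
\]
are killed by all $e_j$ and have the same weight. They generate integrable highest weight modules, which are irreducible (\cite{K}, Corollary 10.4). Hence there is an isomorphism of these modules sending $\eta$ to $\eta'$.

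Since $v_i^*e_j=0$ for $j\ne i$, we have $(\tau_i(v)/y_i)'=\varphi_i\langle v_i^*,e_iuv\rangle$. Therefore the left side of (\ref{W}) equals
\[
R_i(y)\,\langle v_i^*\otimes v_i^*e_i,\ ug\eta\rangle ,
\]
which is $R_i(y)$ times the coefficient of $\eta$ in $ug\eta$. The right side is $R_i(y)$ times the coefficient of $\eta'$ in $ug\eta'$. This proves (a). Comparing $uZg\eta$ with $uZg\eta'$ in the same way, and using the Leibniz rule, we get (b).\hfill$\square$

\begin{proposition}
\label{Ppoly}
Let $y$ be any member of a population $\PP$. Then all $\tau_i(v)$ are polynomials, and
\[
\tau(g\cdot o)=\bigl(\tau_1(gv_1),\ldots,\tau_r(gv_r)\bigr)
\]
defines a map of $X$ onto $\PP$. It maps each $i$-line isomorphically onto an $i$-pencil. In particular, all members of $\PP$ are fertile.
\end{proposition}
{\bf Proof.} First let $y=y^0$. We use the gauge transformations of Miura opers from \cite{MV2}, \cite{F}. The vector $\psi=\prod_jy_j^{h_j}u(x)v$ satisfies $\tau_i(v)=\langle v_i^*,\psi\rangle$ and
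\[
\psi'=M_y\psi,\qquad M_y=H+\sum_jT_je_j,\qquad H=\sum_j\frac{y_j'}{y_j}h_j .
\]
Let $\tilde y_j$ be as in (\ref{fertile}), and put $b=-R_j(y)/(T_jy_j\tilde y_j)$. Then $\tilde\psi=\exp(bf_j)\psi$ satisfies
\[
\tilde\psi'=\Bigl(M_y-bT_jh_j+\bigl(b'+b\beta_j(H)-b^2T_j\bigr)f_j\Bigr)\tilde\psi .
\]
By (\ref{fertile}) we have $bT_j=(\log(y_j/\tilde y_j))'$. From the definition of $b$ we get $b'/b+\beta_j(H)=(\log(y_j/\tilde y_j))'$. Hence the coefficient of $f_j$ vanishes, and $\tilde\psi$ satisfies the same equation as $\psi$ with $y_j$ replaced by $\tilde y_j$. Moreover $\langle v_i^*,\tilde\psi\rangle=\langle v_i^*,\psi\rangle$.

Fix $a\in\C$, and let $J$ be the set of $j$ with $y_j(a)=0$. Since $y$ is generic, $a_{jk}=0$ for distinct $j,k\in J$. Also $R_j(y)$ does not vanish at $a$ for $j\in J$, so that $\tilde y_j(a)\ne0$. We can therefore apply the above transformation for all $j\in J$ in succession, and the resulting equation is holomorphic at $a$. Its solution takes values in a finite-dimensional $\mathfrak{b}$-module, so it is holomorphic at $a$ as well. Thus $\tau_i(v)$ can be continued along every path in $\C$, and is entire. By (\ref{u}) it has polynomial growth, so it is a polynomial.

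Suppose that all $\tau_j(gv_j)$ are non-zero, as is the case for $g=1$. By (\ref{W}), the map $\tau_i$ is injective on the span of $gv_i$ and $gf_iv_i$, the tuple $\tau(g\cdot o)$ is fertile, and its $i$-pencil is the image of the $i$-line through $g\cdot o$. Since the $G_i$ generate $G$, induction on the number of factors of $g$ proves the proposition for $y^0$.

Now let $y\in\PP$ be arbitrary. We use the same induction to show that $\tau(g\cdot o)\in\PP$. If this holds for $g$, then $\tau(g\cdot o)$ is fertile by the first part. By (\ref{W}), $\tau_i(gf_iv_i)$ differs from a polynomial solution of (\ref{fertile}) by a multiple of $\tau_i(gv_i)$. So it is a polynomial, and the $i$-line through $g\cdot o$ is mapped onto the $i$-pencil. The vectors $gv_i$ span $L_i$, hence all $\tau_i(v)$ are polynomials. The image is all of $\PP$, because any two members of $\PP$ are joined by a chain of pencils.\hfill$\square$

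\begin{remark}
In \cite{MV1} the population is defined by taking closures of families of generic tuples. This gives the same set. Indeed, the chains of lines of a given type $i_1,\ldots,i_\ell$ starting at $o$ form an irreducible projective variety, an iterated $\mathbb{P}^1$-bundle. For $y=y^0$, the chains which pass only through generic tuples form a non-empty open subset of it.
\end{remark}

\section{Bruhat cells of a population}
\label{S4}
Following \cite{MV1}, we record the degrees of a tuple $y$ by the weight
\[
\nu(y)=\sum_s\Lambda_s+\rho-\sum_j(\deg y_j)\alpha_j .
\]
An $i$-pencil has exactly one member whose $i$-th polynomial has the smallest degree $d$. We call it the {\it lowest} member. In all other members this polynomial has one and the same degree $d'>d$, and $\deg R_i=d+d'-1$. Hence for any member $y$ of the pencil
\begin{equation}
\label{deg}
\langle\nu(y),\alpha_i^\vee\rangle=\deg R_i-2\deg y_i+1=d+d'-2\deg y_i .
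\end{equation}
This number is positive exactly for the lowest member. If $\nu$ is the weight of the lowest member, the weight of all the others is $\nu-(d'-d)\alpha_i=s_i\nu$.

{\it From now on, $y$ denotes a member of $\PP$ with the smallest $\sum_i\deg y_i$, and $\varphi_i$, $E$, $u$, $\tau$ are built from this $y$.} It is the lowest member of all its pencils. Putting $\nu=\nu(y)$, we have by (\ref{deg})
\begin{equation}
\label{m}
m_i:=\langle\nu,\alpha_i^\vee\rangle\ge1,\qquad \varphi_i\sim{\rm const}\cdot x^{m_i-1}\quad\text{as }x\to\infty .
\end{equation}

\begin{theorem}
\label{Tcells}
(a) The set $\tau(C_w)$ consists of all members of $\PP$ of weight $w^{-1}\nu$. These sets are the non-empty subsets of $\PP$ on which the degrees are fixed. In particular, $y$ is unique.\\
(b) The map $\tau:C_w\to\tau(C_w)$ is an isomorphism of varieties.\\
(c) The map $\tau:X\to\PP$ is a bijective morphism of ind-varieties, and $X_w$ is the normalization of $\tau(X_w)$.
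\end{theorem}
{\bf Proof. (a)} Suppose that all tuples in $\tau(C_w)$ have weight $w^{-1}\nu$, and let $ws_i>w$. By (\ref{gk}), every point of $C_{ws_i}$ lies on the $i$-line through a point $\xi\in C_w$ and differs from $\xi$. Since $\langle w^{-1}\nu,\alpha_i^\vee\rangle=\langle\nu,w\alpha_i^\vee\rangle>0$, the tuple $\tau(\xi)$ is the lowest member of its $i$-pencil. So all tuples in $\tau(C_{ws_i})$ have weight $s_iw^{-1}\nu$. By (\ref{m}) the weights $w^{-1}\nu$ are pairwise distinct, and (a) follows. The induction also shows that the total degree on $\tau(C_w)$ is at least the length of $w$.

\noindent{\bf (b)} In the notation of (\ref{gk}), let $Y_j^{(k)}=\tau_j(g_kv_j)$. This is a polynomial in $x$ and $c_1,\ldots,c_k$. By (a), its degree in $x$ does not depend on the $c$'s. Its leading coefficient is thus a polynomial without zeros on an affine space, hence a constant. So it suffices to express $c_1,\ldots,c_\ell$ as polynomials in the coefficients of the $Y^{(\ell)}_j$.

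Let $i=i_\ell$. Then $Y_j^{(\ell)}=Y_j^{(\ell-1)}$ for $j\ne i$, and
\begin{equation}
\label{step}
Y_i^{(\ell)}=\tau_i(g_{\ell-1}f_iv_i)+c_\ell Y_i^{(\ell-1)},\qquad \Wr\bigl(Y_i^{(\ell-1)},Y_i^{(\ell)}\bigr)=R_i\bigl(Y^{(\ell)}\bigr).
\end{equation}
Let $d<d'$ be the degrees of $Y_i^{(\ell-1)}$ and $Y_i^{(\ell)}$. Since $\Wr(x^a,x^{d'})=(d'-a)x^{a+d'-1}$, the second equation of (\ref{step}) contains a triangular system for the coefficients of $Y_i^{(\ell-1)}$, with non-zero constants on the diagonal. So these coefficients are polynomials in the coefficients of the $Y^{(\ell)}_j$. By induction on $\ell$ the same holds for $c_1,\ldots,c_{\ell-1}$. Finally, $c_\ell$ is found from the coefficient of $x^d$ in the first equation of (\ref{step}).

\noindent{\bf (c)} Bijectivity follows from (a) and (b). On $X_w$ the map $\tau$ is given by linear maps without base points, so it is a morphism and $\tau(X_w)$ is closed. By the last sentence of the proof of (a), the members of $\PP$ of total degree at most $d$ lie in finitely many $\tau(X_w)$. So they form a closed set, and the $\tau(X_w)$ define the same ind-variety structure on $\PP$. The morphism $X_w\to\tau(X_w)$ is finite and birational, and $X_w$ is normal.\hfill$\square$

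\section{The differential of $\tau$}
\label{S5}
For $\xi\in X$, let $T_\xi X$ be the union of the Zariski tangent spaces at $\xi$ of the varieties $X_w$ containing $\xi$. The following description is known; we include a proof, based on the quadratic equations of Kac and Peterson.

\begin{lemma}
\label{LT}
The map $Z\mapsto Z\cdot o$ is an isomorphism $\n_-\to T_oX$.
\end{lemma}
{\bf Proof.} Let $v=v_1\otimes\cdots\otimes v_r$, and let $\Lambda$ be its weight. The Segre map embeds $X$ in the projective space of the irreducible module $L(\Lambda)$ generated by $v$. We regard $L(\Lambda)$ as a module over $\g(A^t)$, which has a non-degenerate invariant form. Note that $(\Lambda|\gamma)>0$ for every non-empty sum $\gamma$ of simple roots.

If $Z\in\g_{-\gamma}$ and $Z'\in\g_\gamma$, then $Z'Zv=(Z'|Z)(\Lambda|\gamma)v$. So $Z\mapsto Z\cdot o$ is injective on $\n_-$. The curves $g\exp(te_j)g^{-1}\cdot o$ and $g\exp(tf_j)g^{-1}\cdot o$ lie in varieties $X_w$. The elements ${\rm Ad}(g)e_j$ and ${\rm Ad}(g)f_j$ span an ideal containing the generators, so they span $\g$. Hence $\g\cdot o\subset T_oX$.

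Conversely, let $\{u_k\}$ and $\{u^k\}$ be dual bases of $\g(A^t)$, compatible with the root space decomposition. Every $\eta\in Gv$ satisfies
\[
\sum_ku_k\eta\otimes u^k\eta=(\Lambda|\Lambda)\,\eta\otimes\eta
\]
(\cite{PK}; \cite{K}, \S14.12). So a tangent vector $\zeta\in L(\Lambda)$ at $v$ satisfies
\[
\sum_k\bigl(u_kv\otimes u^k\zeta+u_k\zeta\otimes u^kv\bigr)=(\Lambda|\Lambda)(v\otimes\zeta+\zeta\otimes v),
\]
and so does each of its weight components. Let $\zeta$ have weight $\Lambda-\gamma$, where $\gamma\ne0$. Taking the coefficient of $v$ in the second factor, we find $(\Lambda|\gamma)\zeta\in\n_-v$.\hfill$\square$
\\

For $Z\in\n_-$ put $Z(x)=u(x)Zu(x)^{-1}=\sum_dZ_d(x)$, where $Z_d$ has principal degree $d$. Then $Z(x_0)=Z$ and
\begin{equation}
\label{flat}
Z_d'=[E,Z_{d-1}] .
\end{equation}
Define
\[
\kk=\{Z\in\n_-\,|\ Z(x)\in\n_-\ \text{for all $x$ near $x_0$}\}.
\]

\begin{proposition}
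\label{Pcrit}
(a) $\kk=\{Z\in\n_-\,|\ \tau_i(Zv_i)=0\text{ for all }i\}$, and this is the kernel of $d\tau$ at $o$.\\
(b) If $\kk=0$, then $\tau:X\to\PP$ is an isomorphism.\\
(c) If $\kk\ne0$, then there is no isomorphism of ind-varieties between $\PP$ and $X$.
\end{proposition}
{\bf Proof. (a)} The vector $Z\cdot o$ is killed by $d\tau$ if and only if $\tau_i(Zv_i)\in\C y_i$ for all $i$. Since $\tau_i(Zv_i)$ vanishes at $x_0$, this means $\tau_i(Zv_i)=0$. As $u(x)v_i=v_i$, we have
\[
\tau_i(Zv_i)=y_i\,\langle v_i^*,Z(x)v_i\rangle=y_i\,\omega_i(Z_0(x)).
\]
So the condition is $Z_0=0$. By (\ref{flat}) it implies $Z_d=0$ for all $d\ge0$.

\noindent{\bf (b)} We claim that if $d\tau$ has a non-zero kernel at $g\cdot o$, then it has a non-zero kernel at every point of the $i$-line through $g\cdot o$. The proof uses only Lemmas \ref{LW} and \ref{LT}. Lemma \ref{LW} remains true when each $\tau_j$ is replaced by $\tau_j\circ g$, so we may assume $g=1$.

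Let $Z\in\g$, $Z\notin\mathfrak{b}$, be such that $\tau_j(Zv_j)\in\C\tau_j(v_j)$ for all $j$. Subtracting from $Z$ an element of $\mathfrak{h}$, we get $\tau_j(Zv_j)=0$ for all $j$. By Lemma \ref{LW}(b), $\tau_i(Zf_iv_i)\in\C\tau_i(v_i)$. Subtracting a multiple of $e_i$, we achieve in addition that $\tau_i\circ Z$ vanishes on the plane $\Pi=\C v_i+\C f_iv_i$. Then $d\tau(Z\cdot\xi)=0$ for every $\xi$ on the $i$-line through $o$.

Suppose that $Z\cdot\xi=0$. Then $Z$ lies in a $G_i$-conjugate of $\mathfrak{b}$, hence in $\mathfrak{b}+\C f_i$, and so it preserves $\Pi$. Since $\tau_i$ is injective on $\Pi$, we get $Zv_i=0$. This forces $Z\in\mathfrak{b}$, a contradiction. The claim is proved.

Every point of $X$ is joined to $o$ by a chain of lines. So, if $\kk=0$, the differential $d\tau$ is injective everywhere. An injective morphism of a projective variety, which is injective on all Zariski tangent spaces, is a closed embedding. Thus $X_w\to\tau(X_w)$ is an isomorphism for all $w$.

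\noindent{\bf (c)} Let $\iota:\PP\to X$ be an isomorphism, and put $\sigma=\iota\circ\tau$. Given $w$, choose $w'$ with $\sigma(X_w)\subset X_{w'}$. The set $\iota^{-1}(X_{w'})$ is closed in some $\tau(X_{w''})$. Hence $V=\sigma^{-1}(X_{w'})$ is closed in $X_{w''}$; we give it the reduced structure. Then $\sigma:V\to X_{w'}$ is a bijective morphism of complex projective varieties, and $X_{w'}$ is irreducible and normal. By Zariski's main theorem it is an isomorphism. Since $X_w\subset V$, the restriction of $\sigma$ to $X_w$ is a closed embedding. So $d\tau$ is injective on $T_oX_w$ for every $w$, and $\kk=0$.\hfill$\square$
\\

Part (a) of the next theorem is the known case of the conjecture \cite{MV2}, \cite{F}.

\begin{theorem}
\label{Tind}
(a) If $A$ is of finite type, then $\tau$ is an isomorphism.\\
(b) If $A$ is of indefinite type, then no population is isomorphic to the flag variety, whatever the weights $\Lambda_s$ and the points $z_s$.
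\end{theorem}
{\bf Proof. (a)} Let $0\ne Z\in\kk$. By (\ref{flat}), the non-zero component of $Z(x)$ of highest degree commutes with $E(x)$. But for $x$ near $x_0$ the element $E(x)$ is principal nilpotent, and its centralizer lies in $\n_+$ \cite{Ko}. So $\kk=0$.

\noindent{\bf (b)} Let $\n_{(d)}$ be the sum of the root spaces $\g_{-\gamma}$ with $0<\hgt\gamma\le d$. By (\ref{u}) and (\ref{m}), for $Z\in\n_{(d)}$ we have
\[
\deg\tau_i(Zv_i)\le\deg y_i+d\max_jm_j .
\]
So the rank of the map $Z\mapsto(\tau_i(Zv_i))_i$ on $\n_{(d)}$ is $O(d)$.

On the other hand, consider the open cone in $\mathbb{R}^r$ defined by $\gamma_i>0$ and $\gamma(h_i)<0$ for all $i$. It is non-empty in the indefinite type, and all its lattice points are roots (\cite{K}, Theorems 4.3 and 5.4). Hence $\dim\n_{(d)}\ge cd^r$ for large $d$, with $c>0$. Since $r\ge2$, the space $\kk$ is infinite-dimensional.\hfill$\square$

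\section{Populations of affine type}
\label{S6}
Let $A$ be of affine type. Let $\delta=\sum_ib_i\beta_i$ be the primitive imaginary root of $\g$, let $K=\sum_ib_i^\vee h_i$ be its canonical central element, and put $\hh=\sum_ib_i$. The loop algebra $\LL=\g/\C K=\bigoplus_d\LL_d$ carries the principal gradation. Let
\[
\ee=\sum_i\sqrt{b_i^\vee}\;e_i,\qquad \s=\bigoplus_d\s_d=\{p\in\LL\,|\ [\ee,p]=0\}.
\]
Thus $\s$ is the principal Heisenberg subalgebra modulo its centre, and $\s_0=0$. We recall two facts.

First (\cite{K}, Chapters 8 and 14; \cite{DS}), there is a finite-dimensional simple Lie algebra $\bar\g$ with a $\mathbb{Z}/M\mathbb{Z}$-gradation such that $\LL_d=\bar\g_{d\bmod M}\,\mu^d\subset\bar\g[\mu,\mu^{-1}]$. If $\g$ is untwisted, then $M=\hh$. The element $\mu^{-1}\ee\in\bar\g$ is regular semisimple. Its centralizer $\mathfrak{c}$ is a Cartan subalgebra of $\bar\g$, we have $\s\subset\mathfrak{c}[\mu,\mu^{-1}]$, and $\LL=\s\oplus[\ee,\LL]$.

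Second, let $\dagger$ be the antilinear anti-involution with $e_i^\dagger=f_i$ and $h_i^\dagger=h_i$. The Hermitian form $(a|b^\dagger)$ is positive definite on $\LL$ (\cite{K}, Theorem 11.7). The coefficients of $\ee$ are chosen, as in \cite{Ko}, so that $[\ee,\ee^\dagger]=0$ in $\LL$. The operators $\ad\ee$ and $\ad\ee^\dagger$ are adjoint and commute, so they have the same kernel. Hence
\begin{equation}
\label{dagger}
\s^\dagger=\s .
\end{equation}

Since $\sum_ib_ia_{ij}=0$, the $y_j$ cancel in the product
\[
Q:=\prod_i\varphi_i^{b_i}=\prod_s(x-z_s)^{k_s},
\]
where $k_s=\sum_ib_i\langle\Lambda_s,\alpha_i^\vee\rangle$ is the level of $\Lambda_s$. Define $\Theta(x)\in\LL_0$ by
\[
\beta_i(\Theta)=\frac{\varphi_i'}{\varphi_i}-\frac{Q'}{\hh\,Q},\qquad i=1,\ldots,r.
\]
This is possible because the right sides, multiplied by $b_i$, add up to $0$. The {\it support} of an element of $\LL$ is the set of $\gamma$ in the root lattice for which its component of weight $\gamma$ is non-zero.

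\begin{definition}
The population $\PP$ is called resonant if for some $d$ there is a non-zero $p\in\s_d$ with $[\Theta(x),p]=0$ for all $x$. Equivalently,
\begin{equation}
\label{res}
\prod_i\varphi_i^{\gamma_i}={\rm const}\cdot Q^{d/\hh}\qquad\text{for all $\gamma$ in the support of $p$.}
\end{equation}
\end{definition}

Multiplication by $\mu^M$ preserves $\s$ and commutes with $\ad\Theta$. So only finitely many $d$ have to be examined.

\begin{theorem}
\label{Taff}
Let $A$ be of affine type. If $\PP$ is not resonant, then $\tau:X\to\PP$ is an isomorphism. If $\PP$ is resonant, then it is not isomorphic to the flag variety.
\end{theorem}
{\bf Proof.} By Proposition \ref{Pcrit}, we have to show that $\kk\ne0$ if and only if $\PP$ is resonant. Choose a branch of $q=Q^{1/\hh}$, and put
\[
\chi_i=\frac{\varphi_i}{q\sqrt{b_i^\vee}},\qquad\chi^\gamma=\prod_i\chi_i^{\gamma_i}.
\]
Multiplying the component of weight $\gamma$ by $\chi^{-\gamma}$, we transform the $\LL$-valued solutions of $Z'=[E,Z]$ into the solutions of
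\begin{equation}
\label{gauge}
\tilde Z'=[q\,\ee-\Theta,\tilde Z].
\end{equation}

If $\PP$ is resonant, we may take $p\in\s_d$ with $d\le-2$. Then $\tilde Z=p$ solves (\ref{gauge}). The equation for the corresponding $Z(x)$ involves only negative degrees, in which $\g$ and $\LL$ coincide. So $Z(x_0)$ is a non-zero element of $\kk$.

Conversely, a non-zero element of $\kk$ gives a non-zero solution $\tilde Z$ of (\ref{gauge}) with finitely many homogeneous components. We continue it analytically to a sector at $x=\infty$, where all estimates below are made. Put
\[
m(\gamma)=\sum_im_i\gamma_i,\qquad\kappa=m(\delta)/\hh>0 .
\]
By (\ref{m}),
\begin{equation}
\label{asy}
q\sim x^{\kappa-1},\qquad\chi^\gamma\sim{\rm const}\cdot x^{m(\gamma)-\kappa\,\hgt\gamma},\qquad\Theta=\frac{\theta}{x}+O(x^{-2}),
\end{equation}
where $\theta\in\LL_0$ satisfies $\gamma(\theta)=m(\gamma)-\kappa\,\hgt\gamma$.

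\medskip
\noindent{\it Step 1: dressing.} Let $D=q^{-1}\frac{d}{dx}$. Following Drinfeld and Sokolov \cite{DS}, we find $S=\sum_{k\ge1}S_k(x)$, with $S_k\in\LL_{-k}$, such that
\[
e^{-\ad S}\bigl(D-\ee+q^{-1}\Theta\bigr)=D-\ee+I,
\]
where $I(x)$ is a series with values in $\prod_{d\le0}\s_d$. Indeed, in degree $1-k$ this equation says that $[S_k,\ee]$, plus terms involving only $\Theta$ and $S_1,\ldots,S_{k-1}$, lies in $\s$. It has a unique solution $S_k\in[\ee,\LL]$. By induction, $S_k$ is a polynomial in the components of the $D^j(q^{-1}\Theta)$. It is homogeneous of weight $k$ if $D^j(q^{-1}\Theta)$ is given the weight $j+1$. Hence $S_k$ is an algebraic function of $x$, and $S_k=O(x^{-k\kappa})$ by (\ref{asy}).

For $p\in\s_d$ put
\begin{equation}
\label{hat}
\hat p=e^{\ad S}p=p+\sum_{k\ge1}\hat p_k(x),\qquad\hat p_k\in\LL_{d-k},\quad\hat p_k=O(x^{-k\kappa}).
\end{equation}
Since $\s$ is abelian, $\hat p$ is a formal solution of (\ref{gauge}).

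The series $c=e^{-\ad S}\tilde Z$ has degrees bounded above and commutes with $D-\ee+I$. So do its components in $\s$ and in $[\ee,\LL]$. The second component is zero, because its term of highest degree would commute with $\ee$. The first one is then constant. Thus $c=\sum_dc_d$, with constant $c_d\in\s_d$, and $\tilde Z=\sum_d\hat c_d$. By (\ref{hat}), $c_d$ is the limit, as $x\to\infty$, of the component of degree $d$ of $\tilde Z$. So only finitely many $c_d$ are non-zero. Fix $d$ such that $p:=c_d\ne0$. We shall show that $[\Theta,p]=0$.

\medskip
\noindent{\it Step 2: the series $\hat p$ is finite.} Let $\alpha$ be a root of $(\bar\g,\mathfrak{c})$, or zero. On the corresponding subspace of $\bar\g$, the operator $\ad c$ acts by the Laurent polynomial $\alpha(c)\in\C[\mu,\mu^{-1}]$, and $\ad p$ acts by its term of degree $d$. So $\alpha(c)=\alpha'(c)$ implies $\alpha(p)=\alpha'(p)$. By Lagrange interpolation there are a non-zero $\Delta\in\C[\mu,\mu^{-1}]$ and a polynomial $\Phi$ with coefficients in $\C[\mu,\mu^{-1}]$ such that $\Phi(\ad c)=\Delta\,\ad p$. Conjugating by $e^{\ad S}$, we obtain
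\[
\Phi(\ad\tilde Z)=\Delta\,\ad\hat p .
\]
Hence only finitely many powers of $\mu$ occur in $\Delta\hat p$.

Regard the $\hat p_k$ as $\bar\g$-valued functions, by dropping the powers of $\mu$. The vanishing of the low coefficients of $\Delta\hat p$ says that, for all $k\ge k_0$, the function $\hat p_k$ is a finite linear combination, with constant coefficients, of the $\hat p_{k'}$ with $k'>k$. Iterating this and using (\ref{hat}), we see that for $k\ge k_0$ the function $\hat p_k$ decays faster than any power of $x$. Being algebraic, it is zero.

\medskip
\noindent{\it Step 3: $m(\gamma)\ge d\kappa$ whenever the component $\hat p_\gamma$ of weight $\gamma$ is not identically zero.} By Step 2 there are finitely many such $\gamma$. Take one with the smallest $m(\gamma)$. Since all $m_i$ are positive, $\hat p_{\gamma-\beta_i}=0$ for all $i$. The equation $Z'=[E,Z]$ then shows that $\chi^\gamma\hat p_\gamma$ is a non-zero constant. By (\ref{asy}), $\hat p_\gamma$ has the exact order $x^{\kappa\,\hgt\gamma-m(\gamma)}$. By (\ref{hat}), it is $O(x^{\kappa\,\hgt\gamma-d\kappa})$. Hence $m(\gamma)\ge d\kappa$.

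\medskip
\noindent{\it Step 4: $\hat p=p$.} By Step 3, $\gamma(\theta)=m(\gamma)-d\kappa\ge0$ on the support of $p$. By (\ref{dagger}) we have $[p,p^\dagger]=0$, so that
\[
0=(\theta|[p,p^\dagger])=\sum_\gamma\gamma(\theta)\,(p_\gamma|p_\gamma^\dagger).
\]
The form is positive definite, hence $m(\gamma)=d\kappa$ on the support of $p$.

Suppose that $[S_k,p]\ne0$ for some $k$, and take the smallest such $k$. Then $\hat p_k=[S_k,p]$. Every weight of this element is the sum of a negative root and a weight of $p$, so it satisfies $m(\gamma)<d\kappa$. This contradicts Step 3. Thus $\hat p=p$, and (\ref{gauge}) gives $[\Theta,p]=0$.\hfill$\square$

\begin{corollary}
\label{Caff}
Let $A$ be of affine type.\\
(a) If $T_1=\cdots=T_r$, in particular if all weights are zero, then the population of $(1,\ldots,1)$ is not isomorphic to the flag variety.\\
(b) If $\g(A^t)$ is untwisted and $\gcd(\hh,k_1,\ldots,k_N)=1$, then every population is isomorphic to the flag variety.
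\end{corollary}
{\bf Proof.} In case (a) we have $\Theta=0$. In case (b), condition (\ref{res}) would make $Q^{d/\hh}$ a rational function. Then $\hh$ divides all $dk_s$, hence it divides $d$. But for such $d$ we have $\s_d=\mu^d\s_0=0$.\hfill$\square$

\section{Populations and the modified $n$-KdV hierarchy}
\label{S7}
Let $A$ be of type $A_{n-1}^{(1)}$, with indices $i\in\mathbb{Z}/n\mathbb{Z}$. Then
\[
\varphi_i=T_i\,\frac{y_{i-1}y_{i+1}}{y_i^2}.
\]
The space $\s_d$ is zero if $n$ divides $d$. Otherwise it is spanned by the matrix $\ee^d$, whose support consists of all $n$ roots of height $d$. For $d>0$, condition (\ref{res}) says that the products $\varphi_i\varphi_{i+1}\cdots\varphi_{i+d-1}$ are proportional to each other. So Theorem \ref{Taff} takes the following form.

\begin{corollary}
A population of type $A_{n-1}^{(1)}$ fails to be isomorphic to the flag variety if and only if there is a $d$ with $0<d<n$ such that, for its tuple of smallest degree, all the ratios $\varphi_{i+d}/\varphi_i$ are constant.
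\end{corollary}

For zero weights, the members of the population of $(1,\ldots,1)$ are the polynomial tau-functions of the modified $n$-KdV hierarchy, restricted to $t_1=x$, $t_2=t_3=\cdots=0$ (see \cite{VW}, and \cite{KL} for their description by shifted Schur polynomials). By Theorem \ref{Tcells}, this restriction loses no points. It does lose tangent vectors. The elements of $\s$ of negative degree act on tau-functions as multiplication by the times $t_j$, where $n\nmid j$. For $j>1$, the first order deformation in which every tau-function equals $1+\epsilon t_j$ becomes trivial after the restriction.

\begin{example}
Let $n=2$ and $T_0=T_1=1$, so that the population of $(1,1)$ consists of pairs of Adler--Moser polynomials \cite{AM}. Take $x_0=0$. Since
\[
\Wr(1,x)=1,\qquad\Wr(1,1-\epsilon x^3)=-3\epsilon x^2,\qquad
\Wr\Bigl(x,\,1+\epsilon x^3-\frac{\epsilon^2x^6}{5}\Bigr)=-(1-\epsilon x^3)^2,
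\]
the population contains the curve
\[
\Bigl(1+\epsilon x^3-\frac{\epsilon^2x^6}{5},\ \ 1-\epsilon x^3\Bigr).
\]
Exchanging the two polynomials and replacing $\epsilon$ by $-\epsilon$, we see that it also contains the curve
\[
\Bigl(1+\epsilon x^3,\ \ 1-\epsilon x^3-\frac{\epsilon^2x^6}{5}\Bigr).
\]
Both pass through $(1,1)$ with the same tangent vector $(x^3,-x^3)$.

The first curve is the image of $\dot s_0\exp(tf_1)\dot s_0^{-1}\cdot o$, with $\epsilon$ a non-zero multiple of $t$. Indeed, this point is reached from $o$ along lines of types $0,1,0$, passing through the tuples $(x,1)$ and $(x,1-\epsilon x^3)$, and by (\ref{tau}) its tau-functions are polynomials in $tx^3$. In the same way, the second curve is the image of $\dot s_1\exp(tf_0)\dot s_1^{-1}\cdot o$. The tangent vectors of these two curves in $X$ are root vectors for $-2\beta_0-\beta_1$ and $-\beta_0-2\beta_1$, and are linearly independent. So $d\tau$ has a kernel at $o$, and $\tau(X_w)$ is not normal for any $w$ of length at least $4$.
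\end{example}

\end{document}
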